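\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\title{A Short Proof of the Fourth-Root Approximation for Projection Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Manurangsi and Moshkovitz~\cite{MM} showed that satisfiable projection games (\textsc{Label Cover}) with $n$ vertices and $k$ labels can be approximated to within $O((nk)^{1/4})$ in polynomial time. For general instances, their proof balances five algorithms against one another. We give a short, self-contained proof of their theorem, with ratio $2(nk)^{1/4}$. The algorithm is deterministic. Its analysis consists of three counting bounds at a single vertex and one application of the AM--GM inequality, and it needs no assumption on degrees or preimage sizes.
\end{abstract}

\section{Introduction}

This note is about the following problem, called projection games or \textsc{Label Cover}.

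\textsc{Input:} Finite label sets $\Sigma_A$ and $\Sigma_B$, a bipartite graph $G=(A,B,E)$, and a map $\pi_{(a,b)}:\Sigma_A\to\Sigma_B$ attached to every edge $(a,b)\in E$.

\textsc{Goal:} Choose labelings $\varphi_A:A\to\Sigma_A$ and $\varphi_B:B\to\Sigma_B$, together called an assignment, that satisfy as many edges as possible. The edge $(a,b)$ is \emph{satisfied} when $\pi_{(a,b)}(\varphi_A(a))=\varphi_B(b)$.

\medskip
A game is \emph{satisfiable} when some assignment satisfies all of $E$. By the PCP theorem~\cite{AS,ALMSS} and parallel repetition~\cite{Raz}, for every constant $\varepsilon>0$ it is NP-hard to satisfy an $\varepsilon$ fraction of the edges of a satisfiable game. Many inapproximability results start from this fact. The Projection Games Conjecture~\cite{M} predicts that the hardness persists for $\varepsilon$ polynomially small in the size of the game, and approximation algorithms limit the exponent for which this can be true. It is therefore useful to know how little is needed to reach a given exponent. We show that the exponent $1/4$ takes very little.

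\section{Our Results}

\subsection{Approximation in Polynomial Time}

For games with $n$ vertices and $k$ labels, Peleg~\cite{Pel} obtained the ratio $O((nk)^{1/2})$, and Charikar, Hajiaghayi and Karloff~\cite{CHK} lowered it to $O((nk)^{1/3})$. Neither result requires satisfiability or projection constraints. For satisfiable projection games, Manurangsi and Moshkovitz~\cite[Theorem~2]{MM} reached $O((nk)^{1/4})$. Chlamt\'a\v{c}, Manurangsi, Moshkovitz and Vijayaraghavan~\cite{CMMV} later improved the exponent to about $0.233$, in work based on the log-density framework. That improvement is not reproved here, and neither are the results of~\cite{MM} on smooth and planar games.

We prove the theorem of Manurangsi and Moshkovitz in the sharper form that their argument gives, which involves only the side $A$, and with an explicit constant.

\begin{theorem}\label{t:main}
Given any satisfiable projection game, one can compute in deterministic polynomial time an assignment that satisfies at least
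\[
\frac{|E|}{2\,(|A|\,|\Sigma_A|)^{1/4}}
\]
edges. In particular, with $n$ vertices and alphabets of size $k$, it satisfies an $\Omega(1/(nk)^{1/4})$ fraction of the edges.
\end{theorem}

\subsection{Comparison With the Earlier Proof}

The proof in~\cite{MM} first treats games whose preimages $\pi_e^{-1}(\cdot)$ all have the same size, using four algorithms. An appendix then redoes the argument for general games. It adds a fifth algorithm, separates good edges from bad ones by a threshold on preimage sizes, runs an induction over the removal of good two-step neighborhoods, and finishes with two cases.

Our ingredients come from that proof. We take from it the idea of carving the graph into neighborhoods, the lists of labels that survive once one vertex has been labeled, and the ``satisfy one neighbor'' assignment. The test in Lemma~\ref{l:local} is essentially the definition of the set $\Sigma_A^*(a)$ in its appendix. Our bounds \eqref{e:greedy}, \eqref{e:divide} and \eqref{e:list} are single-vertex counterparts of its ``greedy assignment'', ``divide and conquer'' and ``know your neighbors' neighbors'' algorithms, respectively. Balancing a list size against its reciprocal term by term also appears, through H\"older's inequality, in the same authors' work on dense 2-CSPs~\cite{MM15}.

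The simplification has two sources. First, we divide only $B$ into parts and never remove a vertex of $A$. A single patchwork labeling of $B$ then does the work of both the greedy and the divide-and-conquer algorithms. Second, we combine the three bounds at each vertex \emph{before} summing over the graph. The degree and the list sizes cancel at that point, so there is no need to make them uniform.

\section{Conventions}

We delete isolated vertices and assume that $E\neq\emptyset$. The following notation is used throughout.
\begin{itemize}
\item $n_A=|A|$, $n_B=|B|$, $m=|E|$ and $k=|\Sigma_A|$.
\item $N(v)$ is the neighborhood of a vertex $v$, and $d_v=|N(v)|\geq 1$.
\item Given $\psi:B\to\Sigma_B$, a label $\sigma\in\Sigma_A$ \emph{satisfies $(a,b)$ under $\psi$} if $\pi_{(a,b)}(\sigma)=\psi(b)$.
\item Given also $C\subseteq B$, the \emph{list} of $a\in A$ is the set of labels that satisfy, under $\psi$, all edges from $a$ to $C$. It depends only on the restriction of $\psi$ to $C$, and it is all of $\Sigma_A$ if there are no such edges.
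\item $\psi$ is \emph{$C$-consistent} if every edge $(a,b)\in E$ is satisfied under $\psi$ by at least one label in the list of $a$. Different edges at $a$ may use different labels.
\end{itemize}

\section{A Polynomial-time Algorithm for Projection Games}

The algorithm has four steps.
\begin{enumerate}
\item {\bf Cluster.} Find disjoint sets $C_1,\dots,C_t\subseteq B$, each contained in the neighborhood of one vertex (Lemma~\ref{l:cluster}).
\item {\bf Label.} For each $i=1,\dots,t$, find a $C_i$-consistent labeling $\psi_i:B\to\Sigma_B$ (Lemma~\ref{l:local}).
\item {\bf Patch.} Let $\psi_0:B\to\Sigma_B$ agree with $\psi_i$ on $C_i$ for every $i$, and be arbitrary elsewhere.
\item {\bf Complete.} For each $i=0,\dots,t$, extend $\psi_i$ to an assignment by giving every $a\in A$ a label that satisfies the most edges at $a$ under $\psi_i$. Form one more assignment by labeling $A$ arbitrarily and letting every $b\in B$ satisfy one of its edges. Output the best of these $t+2$ assignments.
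\end{enumerate}
The first two lemmas below implement Steps 1 and 2. The third compares the labelings $\psi_0,\dots,\psi_t$ at one vertex.

\subsubsection{Clustering.}
A single pass over $A$ gives few clusters that cover most of the edges.

\begin{lemma}\label{l:cluster}
One can find in polynomial time disjoint sets $C_1,\dots,C_t\subseteq B$ and vertices $u_1,\dots,u_t\in A$ with $C_i\subseteq N(u_i)$, such that $1\le t\le 2n_An_B/m$ and more than $m/2$ edges have an endpoint in $C_1\cup\dots\cup C_t$.
\end{lemma}

\begin{proof}
Visit the vertices $u\in A$ in any order. If $u$ has at least $m/(2n_A)$ neighbors that are not yet in a cluster, make these neighbors a new cluster. The clusters are disjoint and have size at least $m/(2n_A)$, so $t\le 2n_An_B/m$. At the end, every $u\in A$ has fewer than $m/(2n_A)$ unclustered neighbors. Hence fewer than $m/2$ edges miss the clusters, and in particular $t\geq1$. \qed
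\end{proof}

\subsubsection{Consistent Labelings.}
This is the only step that uses satisfiability.

\begin{lemma}\label{l:local}
Given a satisfiable game, a vertex $u\in A$ and a set $C\subseteq N(u)$, one can find a $C$-consistent labeling in polynomial time.
\end{lemma}

\begin{proof}
Try each $\tau\in\Sigma_A$, setting $\psi(b)=\pi_{(u,b)}(\tau)$ for $b\in C$. This determines the list $L(a)$ of every $a\in A$. An extension of $\psi$ to $B$ is $C$-consistent exactly when
\[
\psi(b)\in\bigcap_{a\in N(b)}\pi_{(a,b)}(L(a))\qquad\text{for every } b\in B.
\]
This is a separate condition on each $b$, so in polynomial time we either find such an extension or see that there is none.

Some trial succeeds. Indeed, let $(\varphi_A,\varphi_B)$ satisfy all edges. Then $\varphi_B$ extends the trial $\tau=\varphi_A(u)$. It is $C$-consistent because each $\varphi_A(a)$ lies in $L(a)$ and satisfies every edge at $a$. We return the labeling from any successful trial. \qed
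\end{proof}

\subsubsection{The Tradeoff at One Vertex.}
For $0\le i\le t$, let $v_i(a)$ be the largest number of edges at $a\in A$ that one label satisfies under $\psi_i$. The $i$-th assignment of Step 4 thus satisfies $\sum_{a\in A}v_i(a)$ edges. The next lemma rests on a dichotomy: long lists help $\psi_0$, and short lists help $\psi_1,\dots,\psi_t$.

\begin{lemma}\label{l:vertex}
For every $a\in A$,
\[
\frac{3}{(kt)^{1/3}}\sum_{i=1}^t|N(a)\cap C_i|\;\le\;2v_0(a)+\frac1t\sum_{i=1}^t v_i(a).
\]
\end{lemma}

\begin{proof}
For $1\le i\le t$, let $c_i=|N(a)\cap C_i|$, let $L_i$ be the list of $a$ with respect to $\psi_i$ and $C_i$, and let $s_i=|L_i|$. Since $\psi_i$ is $C_i$-consistent and $d_a\ge1$, we have $s_i\ge1$. Since $\psi_0$ agrees with $\psi_i$ on $C_i$, every label in $L_i$ satisfies under $\psi_0$ all $c_i$ edges from $a$ to $C_i$.

A uniformly random label from $\Sigma_A$ lies in $L_i$ with probability $s_i/k$. The clusters are disjoint, so taking expectations gives
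\begin{equation}\label{e:greedy}
\sum_{i=1}^t\frac{c_is_i}{k}\le v_0(a).
\end{equation}
Any one label of $L_i$ shows that $c_i\le v_0(a)$. As $\sum_i c_i\le d_a$, it follows that
\begin{equation}\label{e:divide}
\sum_{i=1}^t\frac{c_i^2}{d_a}\le v_0(a).
\end{equation}
By consistency, each of the $d_a$ edges at $a$ is satisfied under $\psi_i$ by one of the $s_i$ labels of $L_i$. Some label therefore satisfies at least $d_a/s_i$ of them, and so
\begin{equation}\label{e:list}
\sum_{i=1}^t\frac{d_a}{t\,s_i}\le\frac1t\sum_{i=1}^t v_i(a).
\end{equation}
The $i$-th summands on the left of \eqref{e:greedy}, \eqref{e:divide} and \eqref{e:list} have product $c_i^3/(kt)$. By the AM--GM inequality,
\[
\frac{c_is_i}{k}+\frac{c_i^2}{d_a}+\frac{d_a}{t\,s_i}\;\ge\;\frac{3c_i}{(kt)^{1/3}}.
\]
Adding \eqref{e:greedy}, \eqref{e:divide} and \eqref{e:list} now proves the lemma. \qed
\end{proof}

\subsection*{Proof of Theorem~\ref{t:main}}

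\begin{proof}
By Lemmas~\ref{l:cluster} and~\ref{l:local}, the algorithm is deterministic and runs in polynomial time. Let $V$ be the number of edges satisfied by its output. Then $V\ge\sum_{a\in A}v_i(a)$ for every $0\le i\le t$, and the extra assignment in Step 4 gives $V\ge n_B$.

Sum Lemma~\ref{l:vertex} over $a\in A$. The right side is at most $3V$. The left side is $3/(kt)^{1/3}$ times the number of edges that meet a cluster, and this number exceeds $m/2$. Hence
\[
V^3\ge\frac{m^3}{8kt}.
\]
Since $t\le 2n_An_B/m\le 2n_AV/m$, we get $V^4\ge m^4/(16\,n_Ak)$. That is,
\[
V\ge\frac{m}{2\,(n_Ak)^{1/4}},
\]
as claimed. \qed
\end{proof}

\end{document}
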